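# Scales, uniformization and determinacy for Suslin sets when ω₁ is strongly compact

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikegami and Trang proved that if ω₁ is supercompact, then every Suslin set is the projection of a homogeneously Suslin set, and that adding Hod Pair Capturing (HPC) makes every Suslin set determined. From DC and strong compactness of ω₁ alone, we prove that the Suslin sets have the scale and uniformization properties, and that the projection can be made one-to-one. We replace HPC by a Wadge comparability condition that is necessary as well as sufficient. We also strengthen the conclusion to homogeneity and to games on arbitrary sets.

## 1. Introduction

We work in ZF and write ℝ = ω^ω. A *measure* is a countably complete ultrafilter. The cardinal ω₁ is *strongly compact* if P_{ω₁}(X) carries a fine measure for every nonempty set X. It is *supercompact* if the measure can also be taken *normal*: whenever ∅ ≠ h(σ) ⊆ σ for almost every (a.e.) σ, a single point belongs to h(σ) for a.e. σ.

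### Previous results

Assuming that ω₁ is supercompact, Ikegami and Trang [IT] proved the following.

- **(K1)** DC holds.
- **(K2)** Every tree is weakly homogeneous, so every Suslin set is the projection of a homogeneously Suslin set.
- **(K3)** Under HPC, every Suslin co-Suslin set is determined.
- **(K4)** AD⁺ and AD_ℝ are equivalent.

They conjectured that HPC can be dropped from (K3), and suggested proving that the sets in question are homogeneously Suslin. To my knowledge, (K2) and (K3) are still the best results on arbitrary Suslin sets under their hypothesis. Trang and Wilson [TW] obtain inner models of determinacy from strong compactness of ω₁. The later work [GMS, GS] on supercompactness of ω₁ concerns models that already satisfy AD⁺.

The general constructions of definable scales known to me use determinacy or Woodin cardinals. They include the periodicity theorems [Mo], Wilson's scales with norms in the envelope of a pointclass [Wi], and Steel's scales on Hom_∞ sets [St].

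Harrington [Ha] and Hjorth [Hj] derived determinacy from Wadge's lemma at the levels Π¹₁ and Π¹₂ respectively. Woodin [Wo] derived Suslin determinacy from full Turing determinacy.

### New results

A *scale* on A is a sequence of maps ψₙ: A → Ord with the following property. If x_k ∈ A, x_k → x, and for each n the values ψₙ(x_k) are eventually equal to αₙ, then x ∈ A and ψₙ(x) ≤ αₙ for all n.

Call the scale *Suslin* if each relation {(x,y) ∈ A² : ψₙ(x) ≤ ψₙ(y)} is Suslin. Every Suslin set has some scale; the issue is the complexity of these relations.

**Theorem A** (ZF + DC + ω₁ is strongly compact).

1. Every Suslin set has a Suslin scale.
2. Every Suslin relation on ℝ has a Suslin uniformization.
3. Every Suslin set is the one-to-one projection of a homogeneously Suslin set.

Write A ≤_W B if A is a continuous preimage of B. Say that B is *projective in* A if B is definable from a real parameter in second-order arithmetic with a predicate for A.

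**Theorem B** (ZF + DC + ω₁ is strongly compact). The following are equivalent.

1. Every Suslin set is determined.
2. For all Suslin A and B, either A ≤_W B or B ≤_W ℝ∖A.
3. For all Suslin A and B, either A ≤_W B or B is projective in A.
4. Every Suslin set is homogeneously Suslin.
5. The homogeneously Suslin sets are closed under one-to-one projections.

A *quasi-strategy* for a player in a game on X is a nonempty tree on X that allows every move of the opponent and at least one move at each turn of the player. A game is *quasi-determined* if some player has a quasi-strategy all of whose branches that player wins. For wellorderable X this is ordinary determinacy.

**Theorem C** (ZF + ω₁ is supercompact). Let X be any nonempty discrete space, let π: X^ω → ℝ be continuous, and let A be homogeneously Suslin. Then the game on X with payoff π⁻¹[A] is quasi-determined.

**Corollary D** (ZF + ω₁ is supercompact).

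1. If HPC holds, or merely condition B(3), then every Suslin set is homogeneously Suslin, and Theorem C applies to every Suslin set.
2. AD⁺ and AD_ℝ are each equivalent to the statement "every set of reals is Suslin and B(2) holds".

Thus Theorem A strengthens (K2) under a weaker hypothesis, and Corollary D strengthens (K3) and extends (K4).

**What is not proved.** I do not show that the conditions of Theorem B hold outright, so the Ikegami–Trang conjecture is not settled here. Theorem B shows that the route they suggested is equivalent to the conjecture.

The main new argument is in §4. Section 3 consists of known methods of Martin, Solovay and Woodin [MS, MW], used with fine measures as in [Wi]. I include those proofs because they are needed without normality or the Axiom of Choice.

## 2. Conventions

From now on assume ZF + DC and that ω₁ is strongly compact. By (K1), supercompactness implies this.

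Countable powers of ℝ are identified with ℝ. For a finite sequence t, N_t is the corresponding basic open set, and t⁻ is t without its last entry.

A set is *Suslin* if it equals p[T] for a tree T on ω × Z with Z wellorderable. Equivalently, it is the projection of a closed subset of ℝ × Z^ω. Suslin sets include the Borel sets. They are closed under countable unions, countable intersections, and continuous images and preimages.

Put T_s = {u : (s,u) ∈ T}. The rank function r of a wellfounded tree satisfies

r(v) = sup{r(w)+1 : w is an immediate successor of v}.

Let μ be a measure on a set I. By DC, ordinal-valued functions on I, taken modulo μ, are wellordered by a.e. comparison. Write [f]_μ for the ordinal position of f. By countable completeness, every function I → ℝ is constant a.e.

**Lemma 1.** Let U be a measure on I, let Z be wellordered, and let ⟨Q^τ : τ ∈ I⟩ be a family of trees on ω × Z. Then {x : x ∈ p[Q^τ] for a.e. τ} is Suslin.

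*Proof.* Define a tree Q on ω × (Z^I/U) by putting (s, ⟨[h₀],…,[h_{n−1}]⟩) ∈ Q iff (s, ⟨h₀(τ),…,h_{n−1}(τ)⟩) ∈ Q^τ for a.e. τ.

If x ∈ p[Q^τ] for a.e. τ, the leftmost branches over x represent a branch of Q over x. Conversely, given a branch of Q over x, choose representatives of its entries. By countable completeness, they give a branch of Q^τ over x for a.e. τ. ∎

## 3. Systems of measures

Let λ be an infinite ordinal. A *tower* is a sequence of measures μₙ on λⁿ in which each μ_{n+1} projects to μₙ. It is *good* if, whenever Aₙ ∈ μₙ for all n, some u ∈ λ^ω satisfies u↾n ∈ Aₙ for all n.

A *system* is a family **μ** = ⟨μ_t : t ∈ D⟩ such that:

- D is a nonempty tree on ω or on ω × ω;
- μ_t is a measure on λ^{|t|};
- μ_t projects to μ_{t⁻} for t ≠ ∅.

Put

W(**μ**) = {y ∈ [D] : ⟨μ_{y↾n} : n < ω⟩ is good}.

A set A is *homogeneously Suslin* if A = W(**μ**) = p[S] for some system **μ** and some tree S with S_t ∈ μ_t for all t ∈ D. Let Hom be the class of these sets.

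A *ranking* of **μ** is a family of functions f_t: λ^{|t|} → Ord, for t ∈ D, such that for all nonempty t ∈ D,

(∗)  f_t(u) < f_{t⁻}(u⁻) for μ_t-a.e. u.

Condition (∗) depends only on the classes of the functions.

Given λ, fix an ordinal θ above all ranks in all wellfounded trees on ω × λ. Fix also a fine measure U on P_{ω₁}(𝒫(λ^{<ω})). The phrase "a.e. τ" refers to U. For a system **μ** and a countable set τ, define

S^τ = {(t,u) : t ∈ D, u ∈ λ^{|t|}, and u↾k ∈ E for all k ≤ |t| and all E ∈ μ_{t↾k} ∩ τ}.

This is a tree, and S^τ_t ∈ μ_t for all t ∈ D.

**Lemma 2.** Let W = W(**μ**).

- (a) W ⊆ p[S^τ] for every τ.
- (b) If y ∈ p[S^τ] for a.e. τ, then y ∈ W.
- (c) W = ∅ iff **μ** has a ranking. In that case it has a ranking with values below θ.

*Proof.* Part (a) is immediate from goodness.

For (b), let Aₙ ∈ μ_{y↾n} for each n. Almost every τ contains all the Aₙ. For such τ, a branch of S^τ over y meets all the Aₙ.

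For (c), a ranking together with a good tower would give an infinite descending sequence of ordinals. So a ranking implies W = ∅.

Conversely, let W = ∅, and suppose that S^τ is illfounded for a.e. τ. The first coordinate of its leftmost branch is then constant a.e., and by (b) the constant value lies in W. This is impossible, so some S^τ is wellfounded. Its rank function, extended by 0 off the tree, gives a ranking with values below θ. ∎

Suppose that D is a tree on ω × ω and x ∈ ℝ. The *section* **μ**^x is the system on D_x = {t : (x↾|t|, t) ∈ D} given by μ^x_t = μ_{(x↾|t|, t)}. Thus x lies in the projection pW(**μ**) iff W(**μ**^x) ≠ ∅.

**Lemma 3** (Martin–Solovay). The set ℝ ∖ pW(**μ**) is Suslin.

*Proof.* By Lemma 2(c), x is in this set iff **μ**^x has a ranking f with values below θ. Code f by the ordinals α_t = [f_t], putting α_t = 0 for t ∉ D_x. These ordinals have a common bound. Each requirement on (x, ⟨α_t⟩) involves only x↾|t|, α_t and α_{t⁻}. So the requirements define a closed set. ∎

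**Lemma 4** (the Martin–Woodin argument). Every Suslin set has the form pW(**μ**). Consequently, the Suslin sets are closed under complements and both real quantifiers.

*Proof.* Let T be a tree on ω × λ. Let M be the set of all measures on the sets λⁿ, and let μ₀ be the unique measure on λ⁰.

Call a countable σ ⊆ M *sufficient* if, for every x ∈ p[T], there is a good tower with μₙ ∈ σ and T_{x↾n} ∈ μₙ for all n ≥ 1.

Suppose that no σ is sufficient. For each σ consider the following game. In round n:

- Player I plays x(n), u(n) and an ordinal βₙ = [fₙ]_{μₙ}, where fₙ: λⁿ → θ. He must keep (x↾(n+1), u↾(n+1)) in T. If n > 0, he must also ensure that fₙ(v) < f_{n−1}(v⁻) for μₙ-a.e. v.
- Player II plays a measure μ_{n+1} ∈ σ that projects to μₙ and contains T_{x↾(n+1)}.

A player who cannot move loses, and I wins every infinite run.

Player I has a winning strategy. Indeed, take (x,u) ∈ [T] such that x witnesses that σ is not sufficient. After enumerating σ, the finite towers from σ that concentrate on the sets T_{x↾n} form a system with no good branch. Lemma 2(c) gives a ranking of this system. Player I plays x, u and the classes of that ranking.

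Let F^σ be the strategy that always makes the least legal move after which I still has a winning strategy. The moves of I are tuples of ordinals, so σ ↦ F^σ is defined without choice. Each F^σ is winning.

Fix a fine measure on P_{ω₁}(M). We recursively define μ₁, μ₂, … so that each finite initial segment is a legal sequence of moves against F^σ for a.e. σ.

Given μ₁,…,μₙ, let x^σ↾(n+1) and u^σ↾(n+1) be the replies of F^σ. The first of these is a.e. equal to a fixed sequence x↾(n+1). Put

μ_{n+1} = {E ⊆ λ^{n+1} : u^σ↾(n+1) ∈ E for a.e. σ}.

This measure projects to μₙ and contains T_{x↾(n+1)}. By fineness it belongs to a.e. σ, so the recursion continues.

The resulting tower is good: if Aₙ ∈ μₙ for all n, then for a.e. σ we have u^σ↾n ∈ Aₙ for all n. But for a.e. σ the entire run is legal, and its ordinals βₙ give a ranking of the tower. This is a contradiction.

So some σ = {ν_i : i < ω} is sufficient. Let D consist of the pairs (s,t) such that μ₀, ν_{t(0)}, …, ν_{t(|t|−1)} is a finite tower and T_{s↾(k+1)} ∈ ν_{t(k)} for all k < |t|. Let μ_{(s,t)} be the last measure of that tower. Then p[T] = pW(**μ**).

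The last assertion of the lemma now follows from Lemma 3. ∎

**Lemma 5.** W(**μ**) ∈ Hom for every system **μ**.

*Proof.* Write W = W(**μ**). Apply Lemma 3 with a constant second coordinate to obtain a tree R with p[R] = ℝ∖W.

Suppose that p[S^τ] meets p[R] for a.e. τ. Let y^τ be the first coordinate of the leftmost branch of the tree

{(s,u,v) : (s,u) ∈ S^τ and (s,v) ∈ R}.

Then y^τ is a.e. equal to a fixed y ∉ W, contrary to Lemma 2(b).

Together with Lemma 2(a), this gives p[S^τ] = W for a.e. τ. Any such S^τ witnesses W ∈ Hom. ∎

**Lemma 6.** If A_i ∈ Hom and h_i: ℝ → ℝ is continuous for each i < ω, then ⋂_i h_i⁻¹[A_i] ∈ Hom.

*Proof.* Write A_i = W(**μ**^i), where **μ**^i has index tree D^i and all the systems use the same λ. Let t_i(s) be the longest t with |t| ≤ |s| and h_i[N_s] ⊆ N_t. Put

D = {s : t_i(s) ∈ D^i for all i < |s|}.

For s ∈ D, let ν_s be the Fubini product of the measures μ^i_{t_i(s)} for i < |s|, with the quantifier for i = 0 outermost. These measures project to one another. Code the finitely many coordinates added at each step by one ordinal below λ. This turns the ν_s into a system **ν**.

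If x ∈ W(**ν**), then each factor tower is good, by pulling back measure-one sets. Hence h_i(x) ∈ A_i for all i.

Conversely, suppose that h_i(x) ∈ A_i for all i, and let Eₙ ∈ ν_{x↾n} for each n. Choose u₀, u₁, … ∈ λ^ω recursively with the following property. For every n > i, the section of Eₙ at

(u₀↾|t₀(x↾n)|, …, u_i↾|t_i(x↾n)|)

has measure one in the remaining factors.

At stage i this imposes countably many measure-one requirements on the i-th tower, which is good. So u_i exists. The case n = i+1 says that the chosen tuple belongs to Eₙ. Hence x ∈ W(**ν**).

Now apply Lemma 5. ∎

## 4. Scales: proof of Theorem A(1)

Let A be Suslin. By Lemma 4, choose a system **μ** on a tree D such that ℝ∖A = pW(**μ**). Thus

x ∈ A ⟺ **μ**^x has a ranking.

We use the Martin–Solovay norms. We will show that an inequality between two norm values is witnessed by a simulation of one system inside a tree attached to the other. Modulo the measures, a simulation is a countable sequence of ordinals.

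### The norms

For x ∈ A and t ∈ D_x, put

φ_t(x) = min{[f_t]_{μ^x_t} : f is a ranking of **μ**^x}.

For t ∉ D_x, put φ_t(x) = 0.

**Lemma 7.** Let x ∈ A, and let g_t represent φ_t(x) for each t ∈ D_x.

- (a) The family g is a ranking of **μ**^x. We call it a *least ranking*.
- (b) Let t ∈ D_x. If functions f_a, for t ⊆ a ∈ D_x, satisfy (∗) at every a ⊋ t, then φ_t(x) ≤ [f_t].

*Proof.* (a) Given nonempty t ∈ D_x, take a ranking f that attains φ_{t⁻}(x). Then for a.e. u,

g_t(u) ≤ f_t(u) < f_{t⁻}(u⁻) = g_{t⁻}(u⁻).

(b) Replace g_a by min(g_a, f_a) for all a ⊇ t, and leave the other g_a unchanged. The result is still a ranking, and its value at t is at most f_t. ∎

Enumerate ω^{<ω} in order type ω. Let ψ_t(x) be the pair (x↾|t|, φ_t(x)). Order these pairs lexicographically and identify them with ordinals.

The maps ψ_t form a scale on A. To see this, suppose that x_k ∈ A, x_k → x, and each φ_t(x_k) is eventually equal to α_t. For t ∈ D_x and all large k, the systems **μ**^{x_k} and **μ**^x agree at t and t⁻. By Lemma 7(a), representatives of the α_t therefore satisfy (∗). So **μ**^x has a ranking, x ∈ A, and φ_t(x) ≤ α_t for all t. The first coordinates of the pairs ψ_t(x_k) converge to x↾|t|, so the scale property follows.

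### The norm relations are Suslin

Comparison of first coordinates is a Borel condition. So it suffices to fix (s,t) ∈ D and show that

P = {(x,y) ∈ (A ∩ N_s)² : φ_t(x) ≤ φ_t(y)}

is Suslin.

Put μ = μ_{(s,t)}. Write S^τ(y) for the tree S^τ of the system **μ**^y. Whether a node of length m belongs to S^τ(y) depends only on τ and y↾m. When S^τ(y) is wellfounded, let r^τ_y be its rank function, extended by 0 off the tree.

**Lemma 8.** Let y ∈ A ∩ N_s. For a.e. τ, the tree S^τ(y) is wellfounded and

[u ↦ r^τ_y(t,u)]_μ = φ_t(y).

*Proof.* Let g be a least ranking of **μ**^y. Almost every τ contains the countably many sets

{u : g_a(u) < g_{a⁻}(u⁻)}, for ∅ ≠ a ∈ D_y.

For such τ, the map (a,u) ↦ g_a(u) strictly decreases along S^τ(y). So this tree is wellfounded, and r^τ_y(a,u) ≤ g_a(u) at all of its nodes. This gives one inequality. The other holds because r^τ_y is itself a ranking. ∎

For x, y ∈ N_s, a *τ-simulation of x in y* is a family of functions

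F_a: λ^{|a|} → (ω × λ)^{|a|}, for t ⊆ a ∈ D_x,

such that for each a the following hold for μ^x_a-a.e. u:

1. F_a(u) ∈ S^τ(y).
2. If a = t, then F_a(u) = (t,u).
3. If a ≠ t, then F_a(u) extends F_{a⁻}(u⁻).

These conditions depend only on the classes of the functions F_a modulo μ^x_a. Using the lexicographic wellorder of (ω × λ)^{|a|}, code these classes by ordinals. Use the code 0 at the indices a where F_a is not required. All codes lie below a bound that is independent of x, y and τ.

For fixed τ, the conditions at a involve only x↾|a|, y↾|a| and the codes at a and a⁻. Hence they define a closed set.

Let Q^τ be the tree of this closed set. The family ⟨Q^τ⟩ is defined without any choices depending on τ, and

p[Q^τ] = {(x,y) ∈ (N_s)² : there is a τ-simulation of x in y}.

**Lemma 9.** Let x ∈ A ∩ N_s and y ∈ N_s, and suppose that S^τ(y) is wellfounded. Then

(x,y) ∈ p[Q^τ] ⟺ φ_t(x) ≤ [u ↦ r^τ_y(t,u)]_μ.

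*Proof.* Write r = r^τ_y.

If F is a simulation, the functions r ∘ F_a satisfy (∗) for **μ**^x at every a ⊋ t. Lemma 7(b) gives the inequality.

Conversely, assume the inequality, and let g be a least ranking of **μ**^x. We define F_a by recursion on |a| so that for a.e. u,

F_a(u) ∈ S^τ(y) and r(F_a(u)) ≥ g_a(u).

Put F_t(u) = (t,u). The requirement holds because S^τ(y)_t ∈ μ and because of the assumed inequality.

If a ⊋ t, then for μ^x_a-a.e. u the node F_{a⁻}(u⁻) belongs to S^τ(y), and

g_a(u) < g_{a⁻}(u⁻) ≤ r(F_{a⁻}(u⁻)).

That node therefore has an immediate successor of rank at least g_a(u). Let F_a(u) be the least such successor. For the remaining u, let F_a(u) be the zero sequence. The resulting family is a τ-simulation. ∎

Lemmas 8 and 9 give

P = (A ∩ N_s)² ∩ {(x,y) : (x,y) ∈ p[Q^τ] for a.e. τ}.

By Lemma 1, P is Suslin. This proves Theorem A(1). ∎

Iterating Theorem A(1) with DC puts every Suslin set into a countable *self-justifying system* of Suslin sets. This is a family closed under complements in which each member has a scale whose norm relations are also members.

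## 5. Proof of Theorem A(2) and A(3)

**Uniformization.** This is the classical Novikov–Kondô argument; see [Mo]. Let R ⊆ ℝ² be Suslin, with a Suslin scale ⟨ψₙ⟩. Put R₀ = R. Let R_{n+1} consist of those (x,y) ∈ Rₙ such that

(y(n), ψₙ(x,y)) ≤_lex (z(n), ψₙ(x,z)) whenever (x,z) ∈ Rₙ.

Each Rₙ is Suslin by Lemma 4, and hence so is R* = ⋂ₙ Rₙ. Each vertical section of R* has at most one point.

Given x ∈ dom R, choose yₙ with (x,yₙ) ∈ Rₙ for each n. For k > n, the pair (y_k(n), ψₙ(x,y_k)) is the minimum taken at stage n. So the y_k converge to some y, and each norm is eventually constant.

By the scale property, (x,y) ∈ R and (y(n), ψₙ(x,y)) is at most the minimum at stage n. Induction on n gives (x,y) ∈ Rₙ for all n. Thus R* uniformizes R. ∎

**One-to-one projection.** Let A be Suslin, and put A₀ = A. Given a Suslin set Aₙ ⊆ ℝ^{n+1}, choose:

- a set Bₙ ⊆ ℝ^{n+1} × ℝ in Hom whose projection is Aₙ, using Lemmas 4 and 5;
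- a Suslin uniformization A_{n+1} ⊆ Bₙ, using part (2).

Thus A_{n+1} is the graph of a function with domain Aₙ. Put

B = {(x, ⟨yₙ : n < ω⟩) : (x,y₀,…,yₙ) ∈ Bₙ for all n}.

By Lemma 6, B ∈ Hom. Its projection is contained in A. Every x ∈ A lifts to B by applying the functions A₁, A₂, … in succession.

The lift is unique. If (x,⟨yₙ⟩) ∈ B, then (x,y₀,…,y_{n+1}) ∈ B_{n+1}, and so (x,y₀,…,yₙ) ∈ A_{n+1}. Hence each yₙ is determined by x, y₀, …, y_{n−1}. ∎

## 6. Games: proof of Theorem C

We run Martin's determinacy argument [Ma] on each countable σ ⊆ X without enumerating σ. We then average the resulting quasi-strategies.

Let A = W(**μ**) = p[S], with S_t ∈ μ_t for t ∈ D. For p ∈ X^{<ω}, let t(p) be the longest t with |t| ≤ |p| and π[N_p] ⊆ N_t.

**Lemma 10.** There is a function that assigns to each nonempty countable σ ⊆ X a player and a winning quasi-strategy Q_σ for that player in the game on σ with payoff π⁻¹[A] ∩ σ^ω. In particular, every set in Hom is determined.

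This lemma does not use normality.

*Proof.* Call (p,u) *legal* if p ∈ σ^{<ω} and (t(p),u) ∈ S. For a ∈ σ, an *a-successor* of (p,u) is a legal pair (p⌢a, v) with u ⊆ v.

Define a rank ρ on legal pairs by the usual induction:

- If I is to move at p, then ρ(p,u) ≤ α iff, for every a ∈ σ, all a-successors have rank below α.
- If II is to move at p, then ρ(p,u) ≤ α iff, for some a ∈ σ, all a-successors have rank below α.

Put ρ(p,u) = ∞ if no α works.

*Case 1: ρ(∅,∅) = ∞.* Put u_∅ = ∅. If u_p is defined, let u_{p⌢a} be the least v such that (p⌢a, v) is an a-successor of (p,u_p) of rank ∞, when there is one. Let Q_σ be the set of p for which u_p is defined.

By the definition of ρ, Q_σ is a quasi-strategy for I. Along any branch z of Q_σ, the sequences u_{z↾n} show that π(z) ∈ p[S] = A.

*Case 2: ρ(∅,∅) < ∞.* Call the step from p to q = p⌢a *descending* if either t(q) ∉ D, or

ρ(q,v) < ρ(p, v↾|t(p)|) < ∞ for μ_{t(q)}-a.e. v.

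Let Q_σ consist of the positions all of whose steps are descending.

Let p ∈ Q_σ. If t(p) ∉ D, then every further step is descending. Otherwise ρ(p,u) < ∞ for a.e. u, and there are two possibilities.

- If I is to move, every step is descending.
- If II is to move, then for a.e. u some a ∈ σ witnesses the value of ρ(p,u). Since σ is countable, a single a does so for a.e. u. The step to p⌢a is descending.

So Q_σ is a quasi-strategy for II. If some branch z had π(z) ∈ A = W(**μ**), then goodness would give an infinite descending sequence of ranks. Hence Q_σ is winning. ∎

Now fix a normal fine measure on P_{ω₁}(X). The same player owns Q_σ for a.e. σ. Put

Q = {p ∈ X^{<ω} : p ∈ Q_σ for a.e. σ}.

Let p ∈ Q. At a turn of the opponent, fineness gives p⌢a ∈ Q for every a ∈ X. At a turn of the owner, apply normality to h(σ) = {a ∈ σ : p⌢a ∈ Q_σ} to obtain some a with p⌢a ∈ Q. So Q is a quasi-strategy.

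By countable completeness, every branch of Q is a branch of Q_σ for a.e. σ. Hence Q is winning. This proves Theorem C. ∎

## 7. Proofs of Theorem B and Corollary D

**Proof of Theorem B.**

(1) ⇒ (2). Consider Wadge's game, in which I plays x, II plays y, and II wins iff (x ∈ A ⟺ y ∈ B). Its payoff is Suslin by Lemma 4. A winning strategy for II gives A ≤_W B. A winning strategy for I gives B ≤_W ℝ∖A.

(2) ⇒ (3). This is immediate.

(3) ⇒ (4). Suppose that A is Suslin but not in Hom. By Lemma 6, A ≰_W B for every B ∈ Hom. By (3), every set in Hom is then projective in A. By Lemmas 4 and 5, every Suslin set is the projection of a set in Hom. So every Suslin set is projective in A.

List the relations Eₙ ⊆ ℝ² that are definable without parameters in second-order arithmetic with a predicate for A. Each Eₙ is Suslin by Lemma 4. Hence so are

E = {(⟨n⟩⌢z, x) : n < ω and (z,x) ∈ Eₙ} and C = {w : (w,w) ∉ E}.

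Every set projective in A is a section of E, and C is not a section of E. This is a contradiction.

(4) ⇒ (1). This is Lemma 10 with X = σ = ω and π the identity.

(4) ⇒ (5). A projection of a Suslin set is Suslin.

(5) ⇒ (4). This follows from Theorem A(3). ∎

**Proof of Corollary D.**

(1) By Lemma 4, every Suslin set is co-Suslin. So HPC gives B(1), by (K3), and hence B(3). Condition B(3) gives B(4), and then Theorem C applies to every Suslin set.

(2) We use the following theorem of Martin and Woodin (see [La]): in ZF + DC, AD_ℝ is equivalent to AD together with the statement that every set of reals is Suslin. If every set of reals is Suslin, Theorem B shows that AD is equivalent to B(2). This proves the assertion for AD_ℝ. The assertion for AD⁺ then follows from (K4). ∎
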